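# Floquet-induced two-body resonances for an arbitrary periodic drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all periodic modulations of the scattering length that make the effective scattering length of two atoms infinite in the zero-range approximation. Sykes, Landa, and Petrov found such heating-free resonances on a family of curves for a sinusoidal drive. We show that the resonant waveforms are in one-to-one correspondence with finite sets of points in the punctured unit disk: each set defines exactly one waveform, with no restriction on the drive strength, and there are no others. The waveform and its width parameter follow from a convex minimization. As a consequence, the first sinusoidal resonance is the widest of all at a given spectral bandwidth. The correspondence extends to a two-channel model with finite-range coupling and to drives that support a nondecaying dimer.

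## I. Introduction

Near a Feshbach resonance [1], an oscillating magnetic field modulates the interaction between ultracold atoms. Such modulation was first used to associate molecules [2]. Smith later showed that it can also resonantly enhance elastic scattering [3]. Sykes, Landa, and Petrov [4] solved the zero-range problem for $a(t)=a_0+2a_1\cos\Omega t$ without assuming a weak drive. They found curves in the $\{a_0,a_1\}$ plane on which the effective scattering length diverges while the absorption of drive quanta vanishes at threshold. Dauer, Pelster, and Eggert [5] related these resonances to Floquet bound states. Experiments with $^6$Li have observed Floquet-induced resonances, reduced their losses with a second drive frequency [6], and produced a bound state in the continuum [7].

Much less is known about other waveforms. Preliminary numerical results in Ref. [5] indicate that higher harmonics can either increase or suppress the loss, but the authors report that they have no general protocol for suppressing it. A related question arises in ionization theory. A periodically driven contact potential ionizes completely under a genericity condition on the Fourier coefficients of the drive, both in one dimension [8] and in three [9]. Reference [8] also gives a rational drive with one pair of poles for which ionization fails. These works do not determine which nongeneric drives are actual exceptions.

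In this paper we find all the resonant drives. That they must be rational functions of $e^{i\Omega t}$ is a fairly simple refinement of the genericity argument of Refs. [8,9]. Our main result is the converse, together with uniqueness. For any nonzero points $z_1,\dots,z_m$ of the unit disk, there is exactly one resonant drive whose zero-energy amplitude, continued to complex $z=e^{i\Omega t}$, vanishes at these points and nowhere else in the disk. The resonances thus form families with $2m$ real parameters, $m=1,2,\dots$. Up to a time shift, the $m$th curve of Ref. [4] is a single line in the $m$th family.

The statement has a prototype in function theory. A finite Blaschke product is determined, up to a disk automorphism, by its critical points, which can be prescribed freely [10], and it solves an extremal problem [11]; see Ref. [12] for a review. The usual uniqueness proof relies on the hyperbolic metric, which has no evident counterpart here, and we replace it by an inequality along paths of steepest ascent. Our existence proof is a continuation argument similar in spirit to Ref. [13].

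Section II treats the zero-range problem. We set up the formalism in Subsec. II A, prove the correspondence in Subsec. II B, and discuss the width and the inelastic rate in Subsecs. II C and II D. Section III covers stable dimers and finite-range interactions. We conclude in Sec. IV.

## II. The two-body problem

### A. General formalism

As in Ref. [4], the units of time, energy, and length are $1/\Omega$, $\hbar\Omega$, and $\sqrt{\hbar/2\mu\Omega}$, where $\mu$ is the reduced mass. We make three assumptions.

1. The interaction is described by the Bethe-Peierls condition $\partial_r(r\psi)=-g(t)\,r\psi$ at $r\to0$, where $g=1/a$.
2. The function $g(t)=\sum_n g_ne^{int}$ is real, measurable, and bounded, and otherwise arbitrary. The scattering length may jump or pass through infinity. For a sinusoid, boundedness is the condition $|a_1|<|a_0|/2$ of Ref. [4].
3. The state is steady, with square-summable channel amplitudes.

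We label channels by the number of *emitted* quanta, so that the closed ones have $n>0$. For collision energy $\omega=k^2<1$,

$$
\psi=e^{-i\omega t}\Big[e^{i\mathbf k\cdot\mathbf r}+\sum_{n\in\mathbb Z}f_n\frac{e^{-\kappa(n-\omega)r+int}}{r}\Big],\tag{1}
$$

where $\kappa(x)=\sqrt x$ for $x\ge0$ and $\kappa(x)=-i\sqrt{-x}$ for $x<0$. We identify sequences with their Fourier series and use the $\ell^2$ scalar product. The boundary condition gives $\kappa(n-\omega)f_n-(gf)_n=\delta_{n0}$.

Put $u=f/f_0$ and $K=k\cot\delta=1/f_0+ik$. Let $L_\omega$ multiply each harmonic $n\neq0$ by $\kappa(n-\omega)$ and annihilate the harmonic $n=0$. Then

$$
(L_\omega-g)u=K,\qquad u_0=1.\tag{2}
$$

The imaginary part of the scalar product of Eq. (2) with $u$ gives the inelastic cross section $\sigma_{\rm r}$:

$$
\operatorname{Im}K=-\sum_{n<0}\sqrt{\omega-n}\,|u_n|^2,\qquad \sigma_{\rm r}=-\frac{4\pi|f_0|^2}{k}\operatorname{Im}K.\tag{3}
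$$

We call the drive *resonant* if $K\to0$, or equivalently $|f_0|\to\infty$, along some sequence $\omega\to0^+$.

The same scalar product shows that a solution of $(L_0-g)q=0$ has $q_n=0$ for $n<0$. It is therefore the boundary value, at $z=e^{it}$, of a function $q(z)=\sum_{n\ge0}q_nz^n$ analytic in the unit disk. It satisfies

$$
\Lambda q=g\,q\quad\text{on }|z|=1,\qquad \Lambda z^n=\kappa(n)z^n.\tag{4}
$$

We denote by $X$ the space of power series with $\|\Lambda q\|<\infty$, and call a nonzero solution $q\in X$ of Eq. (4) a *mode* of $g$.

Two properties follow at once. First, $\kappa(n)$ is real for $n\ge0$, so a mode satisfies

$$
\langle q,(L_0-g)y\rangle=0\tag{5}
$$

for every $y$ in the domain of $L_0$. Second, two modes $p,q$ of the same drive are proportional. Indeed, $q\Lambda p=p\Lambda q$ on the circle and hence in the disk. Comparing the lowest powers shows that $p$ and $q$ vanish to the same order at $z=0$. A linear combination that cancels their leading coefficients must then be zero.

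*A drive is resonant if and only if it has a mode with $q_0\ne0$.* We prove sufficiency in Subsec. II C. For necessity, take a sequence with $K\to0$. By Eq. (2), the normalized solutions $u/\|u\|$ have bounded $\sum|n||u_n|^2/\|u\|^2$, so a subsequence converges in $\ell^2$ to a mode $y$. If $\|u\|$ stays bounded, then $y_0\neq0$. Otherwise we may take $y_0=0$, and Eqs. (2) and (5) give $\langle y,(L_\omega-L_0)u\rangle=0$. Dividing by $\omega\|u\|$ and taking the limit yields $\sum_{n\geq1}|y_n|^2/2\sqrt n=0$, which is impossible.

### B. Resonance positions

We use only two properties of the square root. For $x\ge0$,

$$
\kappa(x)=\alpha x+\int_0^\infty\Big(\frac1\lambda-\frac1{x+\lambda}\Big)dW(\lambda),\qquad \kappa(n)\ge c\sqrt n,\tag{6}
$$

where $\alpha\ge0$, $c>0$, and $W$ is a positive measure for which the integral converges. The zero-range case is $\alpha=0$, $dW=\sqrt\lambda\,d\lambda/\pi$. We keep $\kappa$ general for use in Sec. III. Any such $\kappa$ is increasing, concave, and subadditive, with $\kappa(0)=0$.

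Define

$$
C_{nl}=\frac{\kappa(n)-\kappa(l)}{n-l}=\alpha+\int\frac{dW(\lambda)}{(n+\lambda)(l+\lambda)},\qquad
N[q,p](z)={\sum_{n,l\ge0}}'\,C_{nl}\,\overline{q_nz^n}\,p_lz^l,\tag{7}
$$

where $C_{nn}=\kappa'(n)$ and the prime on the sum omits $n=l=0$. We write $N[q]=N[q,q]$. In the zero-range case $C_{nl}=1/(\sqrt n+\sqrt l)$, and $N[q](e^{it})$ is the radial norm of the wave function at time $t$, less a constant divergent term.

For a finite set $Z=\{z_1,\dots,z_m\}$ in the open unit disk, with repetitions allowed, let $Q(z)=\prod_j(z-z_j)$. Our results are the following.

**(A)** *A mode is continuous in the closed disk and has no zeros on the circle. If it is not constant, its zero set $Z$ is finite and nonempty, and*

$$
g(t)=\frac{T(t)}{|Q(e^{it})|^2},\tag{8}
$$

*where $T$ is a strictly positive trigonometric polynomial of degree at most $m-1$.*

**(B)** *For every finite nonempty $Z$ there is exactly one drive $g_Z$ having a mode with zero set $Z$. Different sets give different drives, and $g_Z$ depends real-analytically on the coefficients of $Q$.*

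**(C)** *For a nonconstant mode $q$, the function $N[q]$ has the constant value $R=\sum_{n\ge1}\kappa'(n)|q_n|^2$ on the circle. Let $p\in X$ be continuous in the closed disk, with $p/q$ analytic in the disk and equal to 1 at the origin. If $p\neq q$, then*

$$
\max_{|z|=1}N[p](z)>R.\tag{9}
$$

A constant mode requires $g=0$, which is the static resonance. *The nonconstant resonant drives are therefore exactly the $g_Z$ with $0\notin Z$.*

#### 1. Conserved norm and form of the drive

We have $C_{0l}=\kappa(l)/l$, and for $n,l\geq1$,

$$
C_{nl}^2\le\kappa'(n)\kappa'(l)\le\frac{\kappa(n)\kappa(l)}{nl}.
$$

Since $\sum1/n\kappa(n)<\infty$, the Cauchy-Schwarz inequality shows that the series (7) converges absolutely in the closed disk for $p,q\in X$. With $\phi_\lambda[q](z)=\sum_nq_nz^n/(n+\lambda)$, it can be written as

$$
N[q]=\alpha\big(|q|^2-|q_0|^2\big)+\int\Big(|\phi_\lambda[q]|^2-\frac{|q_0|^2}{\lambda^2}\Big)dW.\tag{10}
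$$

Thus $N[q]$ is continuous and subharmonic, vanishes at $z=0$, and is nonnegative if $q_0=0$. Comparing Fourier coefficients on the circle gives the continuity equation

$$
\partial_tN[q]=-2\operatorname{Im}(\bar q\,\Lambda q).\tag{11}
$$

For a mode the right-hand side vanishes, so $N[q]$ equals its mean value $R$ on the circle. If $q$ is not constant, then $R>0=N[q](0)$, and the maximum principle gives

$$
N[q](z)<R\qquad\text{for }|z|<1.\tag{12}
$$

We next show that $q$ is continuous. From $\sum n|q_n|^2<\infty$ and Hölder's inequality we get $\sum|q_n|^{4/3}<\infty$. Hence $q$ and $gq$ belong to $L^4$, by the Hausdorff-Young inequality. Equation (4) expresses $q-q_0$ as the convolution of $gq$ with $\sum_{n\ge1}e^{int}/\kappa(n)$. Summation by parts shows that this kernel is $O(|t|^{-1/2})$, so it belongs to $L^{4/3}$. The convolution is therefore continuous.

To exclude zeros on the circle, we use the identity

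$$
\kappa(n)+\kappa(l)-(n+l)C_{nl}=\int\frac{2nl\,dW}{\lambda(n+\lambda)(l+\lambda)}.
$$

Its right-hand side is a positive semidefinite matrix. At $z=\rho e^{it}$ with $\rho<1$ it follows that

$$
2\operatorname{Re}(\bar q\,\Lambda q)\ge\rho\,\partial_\rho N[q].\tag{13}
$$

By Eq. (12) and comparison with a harmonic function in the annulus $1/2\le\rho\le1$, we have $R-N[q]\ge c_1\ln(1/\rho)$ there, for some $c_1>0$. Integrate Eq. (13) against $d\rho/\rho$ up to the circle, and let the lower limit tend to 1. Since $\Lambda q$ has radial limits almost everywhere, we obtain

$$
2g|q|^2\ge c_1\quad\text{for almost every }t.
$$

As $g$ is bounded and $q$ is continuous, $q$ has no zeros on the circle, and $g$ is bounded below by a positive constant.

We can now write $q=Qw$, where $Q$ is a polynomial and $w$ has no zeros in the closed disk. The function

$$
V(z)=\frac{\Lambda q(z)}{w(z)}\prod_j(1-\bar z_jz)\tag{14}
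$$

belongs to the Hardy space $H^2$ and vanishes at the origin. On the circle it equals $e^{imt}|Q|^2g$. The real function $T=|Q|^2g$ thus has no harmonics below $-(m-1)$, and by reality none above $m-1$. The case $m=0$ would give $g=0$. This proves (A).

In particular, $g$ is smooth. Each use of Eq. (4) then gains half a derivative, so $q$ is smooth on the circle as well.

#### 2. Uniqueness

The key step is the following comparison inequality.

*Let $q$ be a nonconstant mode. Let $p\in X$ be nonzero and continuous in the closed disk, with $h=p/q$ analytic in the disk and $h(0)=0$. Then $\operatorname{Re}N[q,p]>0$ at some point of the circle.*

We first construct a path. The function $h$ is nonconstant and, by (A), bounded. Near any point it differs from a constant by a power of a local coordinate. Hence some arc leaves that point with $\operatorname{Im}h$ constant and $\operatorname{Re}h$ increasing. Joining such arcs from the origin gives a maximal path $\Gamma$, along which $h$ is real and increases from 0 to a finite limit $h_*$.

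Suppose that $\Gamma$ stayed in a smaller closed disk. Its accumulation set as $h\to h_*$ would be a connected subset of the discrete set $h^{-1}(h_*)$, and hence a single point. The path could be continued from that point, contrary to maximality. Thus there are points $\zeta_j\in\Gamma$, with $h(\zeta_j)\to h_*$, that converge to a point $\zeta$ of the unit circle.

Fix $\lambda>0$ and continue $z^\lambda$ along $\Gamma$. The functions $F=z^\lambda\phi_\lambda[q]$ and $P=z^\lambda\phi_\lambda[p]$ vanish at the origin, and

$$
F'=z^{\lambda-1}q,\qquad P'=z^{\lambda-1}p=hF'.
$$

Integration by parts along $\Gamma$ gives

$$
P(\zeta_j)=\int_0^{\zeta_j}\big[F(\zeta_j)-F(z)\big]\,dh(z),\tag{15}
$$

where $dh$ is a *positive* measure. Multiply by $2\overline{F(\zeta_j)}$, take the real part, and use $2\operatorname{Re}\bar x(x-y)\ge|x|^2-|y|^2$. Letting $j\to\infty$ and using $|F(z)|\le|\phi_\lambda[q](z)|$, we find

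$$
2\operatorname{Re}\,\overline{\phi_\lambda[q](\zeta)}\,\phi_\lambda[p](\zeta)\ge\int_\Gamma\Big(|\phi_\lambda[q](\zeta)|^2-|\phi_\lambda[q](z)|^2\Big)dh.\tag{16}
$$

The corresponding inequality for the term proportional to $\alpha$ is immediate:

$$
2\operatorname{Re}\overline{q(\zeta)}p(\zeta)=2h_*|q(\zeta)|^2\ge\int_\Gamma\big(|q(\zeta)|^2-|q(z)|^2\big)dh.
$$

The path does not depend on $\lambda$. We may therefore integrate Eq. (16) against $dW$ and add $\alpha$ times the last inequality. The absolute convergence of Eq. (7) justifies exchanging the integrals. Since $p_0=0$, Eqs. (10) and (12) give

$$
2\operatorname{Re}N[q,p](\zeta)\ge\int_\Gamma\big(R-N[q](z)\big)\,dh>0,\tag{17}
$$

as claimed.

To prove (C), apply this inequality to $p-q$. At the resulting point $\zeta$,

$$
N[p]=R+2\operatorname{Re}N[q,p-q]+N[p-q]>R.
$$

Now take two modes with the same zero set, possibly belonging to different drives, and normalize them so that their ratio is 1 at the origin. If they differed, Eq. (9) would make each of their two values of $R$ larger than the other. The modes therefore coincide, and so do the drives $g=\Lambda q/q$.

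Different zero sets give different drives because all modes of one drive are proportional.

#### 3. Existence

Fix $m$. The monic polynomials $Q$ of degree $m$ with all roots in the open disk form a connected set, as one sees by scaling the roots to zero. Call $Q$ *realized* if some mode has the form $q=Qw$, with $w$ free of zeros and $w(0)=1$. The polynomial $z^m$ is realized, with $q=z^m$ and $g=\kappa(m)$. We show that the realized polynomials form an open and closed subset.

*The subset is open.* Let $\mathcal A$ be the space of power series with $\sum[1+\kappa(n)]|w_n|<\infty$. It is a Banach algebra because $\kappa$ is subadditive. Let $Y$ be the space of real, absolutely convergent Fourier series with zero mean. For $w\in\mathcal A$ with $w(0)=1$, consider the real-analytic map

$$
\mathcal F(Q,w)=\operatorname{Im}(\bar q\,\Lambda q)\in Y,\qquad q=Qw.
$$

If $\mathcal F=0$ and $w$ has no zeros in the closed disk, then $g=\Lambda q/q$ is real and bounded, so $Q$ is realized.

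At a realized $Q$, both $w$ and $1/w$ are smooth and belong to $\mathcal A$. Every variation can thus be written as $\delta w=hw$, with $h\in\mathcal A$ and $h(0)=0$. Since $\bar q\Lambda q$ is real,

$$
\delta\mathcal F=\operatorname{Im}\big\{\bar q\,[\Lambda(hq)-h\Lambda q]\big\}=|q|^2\operatorname{Im}\Lambda h+\operatorname{Im}(\bar q\,Eh),\tag{18}
$$

where

$$
Eh=\sum_{n,l}[\kappa(n+l)-\kappa(n)-\kappa(l)]\,q_nh_lz^{n+l}.
$$

The bracket is at most $\kappa(n)$ in modulus. Hence the $\ell^1$ norm of $Eh$ is bounded by a constant times $\sum|h_l|$. Since $\kappa(l)\to\infty$, the last term of Eq. (18) is a compact operator on $\mathcal A$.

The map $h\mapsto\operatorname{Im}\Lambda h$ is an isomorphism onto $Y$, and $|q|^2$ is smooth and positive. Thus $\delta\mathcal F$ has Fredholm index $-1$ as a map into $Y\oplus\mathbb R$, and index zero as a map into $Y$.

It is also injective. If $\delta\mathcal F=0$, then Eq. (11) shows that $\operatorname{Re}N[q,hq]$ is constant on the circle. But for $h\ne0$, the comparison inequality applied to $\pm hq$ shows that this function takes both signs.

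The implicit function theorem now realizes all nearby $Q$, with $w$ depending analytically on $Q$.

*The subset is closed.* Take a sequence of realized polynomials converging to a polynomial whose roots lie in the open disk. All bounds below are uniform along the sequence.

Equation (9) with the trial function $p=Q$ bounds $R$. Since $\kappa'(n)\ge\kappa'(1)/n^2$ and $|q_0|=|Q(0)|\le1$, we obtain $|q_n|\le{\rm const}\,(1+n)$. Hence $q$ and $\Lambda q$ are bounded on every smaller disk. Then $w=q/Q$ is bounded on a circle enclosing all the roots, and therefore inside it. Because $w(0)=1$, we have $|w|\ge1/2$ on a fixed small disk around the origin.

The polynomial $V$ of Eq. (14) has degree below $2m$ and is bounded on this small disk. Its coefficients are therefore bounded. By Eq. (8), so are $g$ and each of its derivatives.

Choose $n_0$ with $\kappa(n_0)\ge2\sup|g|$. Equation (4) gives $\sum_{n\ge n_0}|q_n|^2\le\|q\|^2/4$, so the bounds on the first $n_0$ coefficients bound $\|q\|$. Iterating Eq. (4) then bounds every Sobolev norm of $q$.

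A subsequence thus converges, with all derivatives, to a solution $q=Qw$ of Eq. (4) with $w(0)=1$ and real $g$. By (A), the limit has no zeros on the circle. By Hurwitz's theorem, $w$ has none inside. The limiting polynomial is realized, and this completes the proof of (B).

#### 4. Sinusoidal and weak drives

We return to $\kappa(n)=\sqrt n$. For $m=1$ the polynomial $T$ is constant, and Eq. (8) gives

$$
a(t)\propto|e^{it}-z_1|^2.
$$

This is a sinusoid with $a_0/a_1=\rho+1/\rho$, where $\rho=|z_1|$, and it tends to $a=1$ as $\rho\to0$. The family $m=1$ is thus the first curve of Ref. [4] together with its time shifts.

The number of zeros cannot change along a resonance curve, since no zero can cross the circle. On the $m$th curve of Ref. [4] the mode tends to $z^m$ for weak drive, so this curve lies in the $m$th family. All but one of the factors in the denominator of Eq. (8) then cancel against $T$. For $m\ge2$, the sinusoids occupy only two of the $2m$ dimensions of the family.

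The other waveforms are easily displayed near the static value $a=1/\sqrt m$. Write $g=\sqrt m+\delta g$ and $q=z^m(1+\eta)$, with $\eta_0=0$ and $\eta_l=0$ for $l<-m$. Equation (4) becomes

$$
(\sqrt{m+l}-\sqrt m)\,\eta_l=\delta g_l+(\delta g\,\eta)_l,\tag{19}
$$

with zero on the left for $l<-m$. Let $Q_n$ denote the coefficients of $Q$. To first order,

$$
g_{-l}=-(\sqrt m-\sqrt{m-l})\,Q_{m-l},\qquad1\le l\le m.
$$

This relation is invertible. By (B) and the inverse function theorem, the first $m$ harmonics of a weak drive can be chosen freely, and they determine the rest. The components $l=0$ and $l<-m$ of Eq. (19) give, up to third-order terms,

$$
g_0=\sqrt m-\sum_{l=1}^m|g_l|^2\Big[\frac1{\sqrt{m+l}-\sqrt m}-\frac1{\sqrt m-\sqrt{m-l}}\Big],\tag{20}
$$

$$
g_l=\sum_{j=l-m}^{m}\frac{g_j\,g_{l-j}}{\sqrt m-\sqrt{m-j}},\qquad m<l\le2m.\tag{21}
$$

Thus any sufficiently weak drive with $m$ harmonics can be completed to a member of the $m$th family, which is resonant unless $Q(0)=0$. For $m=1$, Eq. (20) gives $a_0\approx1+(2+\sqrt2)a_1^2$, in agreement with Refs. [4,5]. For $m=2$, the harmonics to be added are $g_3\approx(1+3/\sqrt2)g_1g_2$ and $g_4\approx g_2^2/\sqrt2$.

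### C. Near-resonance effective-range expansion

Let $g$ have a nonconstant mode with $q_0=1$, and let $\Pi$ remove the harmonic $n=0$. We first show that $\Pi(L_0-g)\Pi$ is invertible on the range of $\Pi$.

This operator has index zero, since $L_0$ has a compact inverse there and $g$ is bounded. A null vector $y$ satisfies $y_0=0$ and $(L_0-g)y={\rm const}$, and Eq. (5) forces the constant to vanish. A nonzero $y$ would then be a mode not proportional to $q$, which is impossible.

The difference $L_\omega-L_0$ is bounded and analytic near $\omega=0$. Hence the solution $u(\omega)$, $K(\omega)$ of Eq. (2) is analytic there, with $u(0)=q$. Equations (2) and (5) give $K=\langle q,(L_\omega-L_0)u\rangle$, and so

$$
k\cot\delta=-R^*k^2+O(k^4),\qquad R^*=\sum_{n\ge1}\frac{|q_n|^2}{2\sqrt n}.\tag{22}
$$

The drive is resonant, which completes the criterion of Subsec. II A.

The width parameter $R^*$ coincides with the constant $R$ in (C). Equation (9) therefore becomes

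$$
R^*(Z)=\min_{\substack{p(0)=1\\ p|_Z=0}}\ \max_t\ {\sum_{n,l\ge0}}'\,\frac{\bar p_np_l\,e^{i(l-n)t}}{\sqrt n+\sqrt l}.\tag{23}
$$

Here $p\in X$ is continuous in the closed disk and vanishes on $Z$ with at least the prescribed multiplicities. The constraints are linear, and the functional is convex in $p_1,p_2,\dots$. The unique minimizer is the mode $q$, and the drive is $g_Z=\Lambda q/q$. This is a protocol for constructing every resonant waveform at any amplitude.

Equation (23) also orders the resonances by width. If $Z$ is a proper subset of $Z'$, the mode of $Z'$ is a trial function for $Z$. If $s<1$ and $Z/s$ lies in the disk, then $q(sz)$ is a trial function for $Z/s$, and Eq. (12) applies. These two choices give

$$
R^*(Z')>R^*(Z),\qquad R^*(Z/s)<R^*(Z).\tag{24}
$$

Suppose now that the harmonics of a nonconstant resonant drive obey $|g_n|\le{\rm const}\,\rho^{|n|}$, with $\rho<1$. The rational function $\Lambda q/q$ is nonconstant and real on the circle, so it has a pole in the disk. This pole is one of the $z_j$, and the decay of $g_n$ requires $|z_j|\le\rho$. Equation (24) then yields

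$$
R^*\ge R^*(\{z_j\})\ge R_1^*(\rho),\tag{25}
$$

where $R_1^*(\rho)$ is the width parameter on the first sinusoidal curve at $a_0/a_1=\rho+1/\rho$. Equality holds only for that sinusoid and its time shifts. Since smaller $R^*$ means a wider resonance, *the first sinusoidal resonance is the widest among all periodic drives whose inverse scattering length has the given spectral decay.*

### D. Inelastic rate

Since $u_n(0)=0$ for $n<0$, Eqs. (3) and (22) give

$$
\sigma_{\rm r}=4\pi\gamma\,k+O(k^3),\qquad\gamma=\sum_{n<0}\sqrt{-n}\,|y_n|^2,\qquad y=\partial_\omega u\big|_{\omega=0}.\tag{26}
$$

The heating rate constant, proportional to $k\sigma_{\rm r}$, thus vanishes linearly with the collision energy on every resonance. Reference [4] found this law for the sinusoid.

No nonconstant waveform improves the exponent. Suppose that $\gamma=0$. Then $y\in X$ and $y_0=0$. Differentiating Eq. (2) and multiplying by $q$, we obtain

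$$
q\Lambda y-y\Lambda q=q\Big(-R^*+\sum_{n\ge1}\frac{q_nz^n}{2\sqrt n}\Big)
$$

on the circle, and hence in the disk. At $z=0$ this reads $0=-R^*$, a contradiction. Therefore $\gamma>0$.

## III. Stable dimers and finite-range interactions

### A. Stable dimers

A normalizable steady state has no amplitude in open or threshold channels. Let its highest occupied sideband have energy $-\epsilon<0$, and count $n$ from that sideband. The amplitudes obey Eq. (4) with $\kappa(n)$ replaced by $\kappa(n+\epsilon)$, and $q_0\ne0$.

The function $\kappa(x+\epsilon)-\kappa(\epsilon)$ again has the form (6), with the measure $W$ translated by $\epsilon$. Statements (A) and (B) therefore apply to $g-\kappa(\epsilon)$. For every $\epsilon>0$ and every finite nonempty $Z$ in the punctured disk, exactly one drive supports a nondecaying dimer with these data. It has the form

$$
g(t)=\kappa(\epsilon)+\frac{T(t)}{|Q(e^{it})|^2},\tag{27}
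$$

where $T$ now also depends on $\epsilon$. No other nonconstant drive supports such a dimer.

The even states of the one-dimensional potential $-2g(t)\delta(x)$ obey the same boundary condition. Equation (27) thus lists all bounded periodic forcings with a Floquet bound state in the models of Refs. [8,9]. The example of Ref. [8] has the single-pole form of the family $m=1$.

### B. Two-channel model

Consider a closed-channel molecule with amplitude $b$ and periodically modulated energy $E_c(t)$, coupled to an open channel through a form factor $\chi$:

$$
i\partial_t\psi=H_0\psi+\chi b,\qquad i\partial_tb=E_c(t)\,b+\langle\chi,\psi\rangle.\tag{28}
$$

We assume that $H_0\ge0$ has no bound states. We also assume that the spectral measure $W$ of $\chi$ has a smooth positive density on $(0,\infty)$, and that $E_0=\int dW/\lambda$ is finite. The range and strength of the coupling are unrestricted.

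Set $b=e^{i\epsilon t}q(t)$ with $\epsilon\ge0$, and eliminate $\psi$ with no incoming wave. The result is

$$
\kappa(n+\epsilon)\,q_n=(gq)_n,\qquad g=E_0-E_c(t),
$$

where $\kappa$ is given by Eq. (6) with $\alpha=1$. In open channels $\kappa$ has a strictly negative imaginary part, so their amplitudes vanish, as in Subsec. II A.

Statements (A)–(C) and Eq. (27) therefore hold in this model. Solutions with $\epsilon>0$ are stable molecules. Those with $\epsilon=0$ and $q_0\neq0$ are the zero-energy resonant states.

Here $g$ is linear in the magnetic field, so Eq. (8) directly gives the field waveform. For $m=1$ it is the pulse train

$$
B(t)-B_0\propto\frac1{1+\rho^2-2\rho\cos t},
$$

where $B_0$ is the static resonance position. Only its overall amplitude depends on the form factor.

In the limit of zero coupling, $\kappa(n)=n$. The modes are then finite Blaschke products, and the drives are sums of Poisson kernels. The same sums appear as finite-gap potentials of the Benjamin-Ono equation [14].

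## IV. Conclusions and Discussion

We have found all Floquet-induced threshold resonances of the zero-range two-body problem with bounded inverse scattering length. They are labeled, without omission or repetition, by finite sets of points in the punctured unit disk, and the curves of Ref. [4] are the sinusoidal members. Each waveform follows from the convex problem (23), which provides, on resonance, a general protocol of the kind sought in Ref. [5]. The same principle gives the sharp width bound (25). The residual heating rate is linear in the collision energy for every nonconstant resonant drive.

The results have some limits. The polynomial $T$ in Eq. (8) is uniquely determined, but we have explicit formulas for it only at weak drive. The two-channel extension excludes open-channel bound states, and hence relaxation into deeply bound molecules. Drives for which $a(t)$ crosses zero are not covered by the zero-range analysis.

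We have not treated the three-body problem. In Ref. [4], the three-body and inelasticity parameters are tuned by a single drive parameter. The $m$th family offers $2m-1$ parameters, apart from a time shift, while keeping the pair interaction exactly resonant. It would be interesting to learn whether this freedom allows the two Efimov parameters to be tuned independently.

## References

[1] C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).

[2] S. T. Thompson, E. Hodby, and C. E. Wieman, Phys. Rev. Lett. **95**, 190404 (2005).

[3] D. H. Smith, Phys. Rev. Lett. **115**, 193002 (2015).

[4] A. G. Sykes, H. Landa, and D. S. Petrov, Phys. Rev. A **95**, 062705 (2017); arXiv:1704.01089.

[5] C. Dauer, A. Pelster, and S. Eggert, Phys. Rev. Lett. **135**, 033402 (2025); arXiv:2503.00103.

[6] A. Guthmann, F. Lang, L. M. Kienesberger, S. Barbosa, and A. Widera, Sci. Adv. **11**, eadw3856 (2025).

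[7] A. Guthmann, L. M. Kienesberger, F. Lang, E. Lippi, and A. Widera, arXiv:2602.07809.

[8] O. Costin, R. D. Costin, J. L. Lebowitz, and A. Rokhlenko, Commun. Math. Phys. **221**, 1 (2001); arXiv:math-ph/0011001.

[9] M. Correggi, G. Dell'Antonio, R. Figari, and A. Mantile, Commun. Math. Phys. **257**, 169 (2005); arXiv:math-ph/0402011.

[10] M. Heins, Nagoya Math. J. **21**, 1 (1962).

[11] Z. Nehari, Duke Math. J. **14**, 1035 (1947).

[12] O. Roth, arXiv:2206.04346.

[13] S. Zakeri, Bull. London Math. Soc. **30**, 62 (1998); arXiv:math/9606221.

[14] P. Gérard and T. Kappeler, Commun. Pure Appl. Math. **74**, 1685 (2021); arXiv:1905.01849.
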